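# A SHORT PROOF OF MODERATE DEVIATIONS FOR THE PARTICLE FILTER

Claude

*Autonomous unpublished manuscript*

Douc, Guillin and Najim showed that the empirical means of a particle filter satisfy a moderate deviation principle, jointly over finitely many time steps, as the number of particles tends to infinity. We prove their theorem, under the same assumption, by a single induction on Laplace transforms. The induction hypothesis itself controls the error made in linearizing the filter, so no concentration inequality, moment bound or exponential equivalence is needed. The only result quoted is the Gärtner–Ellis theorem. The same proof covers a class of unbounded test functions.

## 1. Introduction.

*The state space model.* A hidden Markov chain $(X_t)_{t\ge0}$ in $\mathbb R^d$ has initial density $a_0$ and transition densities $a_t(x,\cdot)$ with respect to a measure $\mu$. It is seen through conditionally independent observations $(Y_t)_{t\ge1}$, whose values $y_1,y_2,\dots$ are fixed throughout. Write $g_t(x)$ for the conditional density of $Y_t$ at $y_t$ given $X_t=x$, and put

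$$L_t\psi(x)=\int a_t(x,u)\,g_t(u)\,\psi(u)\,\mu(du).$$

With the notation $\pi(\psi)=\int\psi\,d\pi$, the filter $m_t=\mathcal L(X_t\mid y_1,\dots,y_t)$ is given by

$$m_0=a_0\,d\mu,\qquad m_t(\psi)=\frac{m_{t-1}(L_t\psi)}{m_{t-1}(L_t1)}.\tag{1.1}$$

*Particle filtering.* The particle filter runs (1.1) on empirical measures $\eta_{N,t}=\frac1N\sum_{i=1}^N\delta_{x_{i,t}}$. Given the earlier generations, the particles $x_{1,t},\dots,x_{N,t}$ are i.i.d. with law $m_{N,t}$, where

$$m_{N,0}=m_0,\qquad m_{N,t}(\psi)=\frac{\eta_{N,t-1}(L_t\psi)}{\eta_{N,t-1}(L_t1)}.\tag{1.2}$$

For such schemes, central limit theorems can be found in [2, 7], large deviations in [1] and concentration inequalities in [4]. The moderate deviation principle (MDP) is due to Douc, Guillin and Najim [6].

*Links with earlier proofs.* We know of two approaches to the MDP. In both, the main work is to control the nonlinearity of (1.2) on the exponential scale.

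The proof in [6] is an induction on generations, a technique credited there to [1] and [7]. It rests on three auxiliary results:

- an exponential inequality, derived from Hoeffding's inequality by a separate induction (their Lemma 2.1);
- an exponential equivalence that linearizes (1.2) (their Lemma 3.2 and Appendix A);
- a second exponential equivalence, for the conditional variance.

These statements about probabilities must then be transferred to Laplace transforms.

Del Moral, Hu and Wu [3] treat general mean field models and obtain the limit of the log-Laplace transform, as we do. They use a first-order expansion of the nonlinear semigroup, $L^p$ bounds of all orders, an exponential moment bound for the second-order remainder, and the asymptotics of the local sampling errors.

*The main result.* Let $b_N\to\infty$ with $b_N/\sqrt N\to0$, and set

$$M_N^t(\psi)=\frac1{b_N\sqrt N}\sum_{i=1}^N\bigl(\psi(x_{i,t})-m_t(\psi)\bigr).$$

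We give a short proof of the main theorem of [6] (Theorem 3.1, there and here), which is the MDP at speed $b_N^2$ for the vector $(M_N^0(\psi_0),\dots,M_N^T(\psi_T))$.

From [6] we keep the induction on generations, the Taylor expansion of the conditional Laplace transform and the recursion for the covariance. All the auxiliary results listed above are dispensed with, because of the following observation. The error made in integrating out generation $T$ is bounded pathwise in terms of three fluctuations $M_N^{T-1}(f)$ of the previous generation. It is small unless one of these is very large, and it never grows more than linearly in them. Since the induction hypothesis covers *all* bounded test functions, it already shows that very large values contribute nothing. To our knowledge, the induction has not been closed in this way before. The truncation that implements the idea is classical: it is the one used to prove Varadhan's lemma under a moment condition ([5], Section 4.3).

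Section 2 contains the notation and the pathwise bound. The theorem is proved in Section 3 and extended to unbounded functions in Section 4.

## 2. Notation, assumption and a one-step estimate.

2.1. *Notation and the assumption.* All functions are Borel measurable. The symbols $\mathbb P$ and $\mathbb E$ refer to the particles, the observations being fixed, and $\mathcal F_N^t$ is the $\sigma$-field generated by generations $0,\dots,t$. The only assumption is that of [6].

ASSUMPTION A-0. For each $t\ge1$, the function $L_t1$ is bounded and everywhere positive.

Hence (1.1) and (1.2) are well defined, and the operator

$$K_t=\frac{L_t}{m_{t-1}(L_t1)}$$

maps bounded functions to bounded functions and satisfies $m_{t-1}(K_tf)=m_t(f)$.

Let $\sigma_t^2(\psi)$ be the variance of $\psi$ under $m_t$. Define quadratic forms recursively by

$$V_0=\sigma_0^2,\qquad V_t(\psi)=\sigma_t^2(\psi)+V_{t-1}\bigl(K_t(\psi-m_t(\psi))\bigr).\tag{2.1}$$

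Let $V_{t,t}$ be the symmetric bilinear form associated with $V_t$. For $s<t$, define the bilinear forms

$$V_{s,t}(\phi,\psi)=V_{t,s}(\psi,\phi)=V_{s,t-1}\bigl(\phi,K_t(\psi-m_t(\psi))\bigr).\tag{2.2}$$

These are the quantities (2.7)–(2.9) of [6], with the normalizing constants absorbed into $K_t$.

We write $\varepsilon=b_N/\sqrt N$, so that

$$\varepsilon\to0,\qquad b_N^2=N\varepsilon^2,\qquad \eta_{N,t}(f)=m_t(f)+\varepsilon M_N^t(f).$$

For a real random variable $\xi$, set

$$\Lambda_N(\xi)=b_N^{-2}\log\mathbb E\,e^{b_N^2\xi}.$$

Then $\Lambda_N(\xi+c)=\Lambda_N(\xi)+c$ for nonrandom $c$. Bounding a maximum of exponentials by their sum gives

$$\xi\le\max_{1\le j\le k}\xi_j\quad\Longrightarrow\quad\Lambda_N(\xi)\le\max_{1\le j\le k}\Lambda_N(\xi_j)+b_N^{-2}\log k.\tag{2.3}$$

All constants, including those implicit in $O(\cdot)$, are nonrandom and independent of $N$. We always take $N$ large, so that in particular $\varepsilon\le1$.

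2.2. *A one-step estimate.* The following lemma integrates out the last generation.

LEMMA 2.1. *Suppose that Assumption* A-0 *holds, and let $\phi$ be bounded with $m_T(\phi)=0$. If $T=0$, then $\Lambda_N(M_N^0(\phi))\to\frac12\sigma_0^2(\phi)$. If $T\ge1$, then*

$$\mathbb E\bigl[e^{b_N^2M_N^T(\phi)}\bigm|\mathcal F_N^{T-1}\bigr]=\exp\Bigl\{b_N^2\Bigl(\tfrac12\sigma_T^2(\phi)+M_N^{T-1}(K_T\phi)+R_N\Bigr)\Bigr\},\tag{2.4}$$

*where, for some constant $C$,*

$$|R_N|\le C\min(Z_N,\varepsilon Z_N^2)\tag{2.5}$$

*with*

$$Z_N=\max\bigl\{1,\ |M_N^{T-1}(K_T1)|,\ |M_N^{T-1}(K_T\phi)|,\ |M_N^{T-1}(K_T(\phi^2))|\bigr\}.$$

PROOF. Write $\pi=m_{N,T}$. Since $b_N^2M_N^T(\phi)=\varepsilon\sum_i\phi(x_{i,T})$, the expectation of $e^{b_N^2M_N^T(\phi)}$ given the earlier generations is $\pi(e^{\varepsilon\phi})^N$. Taylor's formula gives

$$\pi(e^{\varepsilon\phi})=1+\varepsilon\pi(\phi)+\tfrac12\varepsilon^2\pi(\phi^2)+O(\varepsilon^3),\tag{2.6}$$

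and therefore

$$b_N^{-2}\log\bigl(\pi(e^{\varepsilon\phi})^N\bigr)=\frac{\pi(\phi)}{\varepsilon}+\frac{\pi(\phi^2)-\pi(\phi)^2}{2}+O(\varepsilon).\tag{2.7}$$

This settles the case $T=0$, where $\pi=m_0$.

Let $T\ge1$, and abbreviate $K=K_T$ and $M=M_N^{T-1}$. By (1.2), $\pi(f)\,\eta_{N,T-1}(K1)=\eta_{N,T-1}(Kf)$, that is,

$$\pi(f)\bigl(1+\varepsilon M(K1)\bigr)=m_T(f)+\varepsilon M(Kf).$$

Rearranging,

$$\frac{\pi(f)-m_T(f)}{\varepsilon}=M(Kf)-\pi(f)M(K1).\tag{2.8}$$

Insert (2.8) with $f=\phi$ into the first term of (2.7). Since $\sigma_T^2(\phi)=m_T(\phi^2)$, we get (2.4) with

$$R_N=-\pi(\phi)M(K1)+\tfrac12\bigl(\pi(\phi^2)-m_T(\phi^2)\bigr)-\tfrac12\pi(\phi)^2+O(\varepsilon).$$

The quantities $\pi(\phi)$ and $\pi(\phi^2)-m_T(\phi^2)$ are bounded, and they are $O(\varepsilon Z_N)$ by (2.8). So both are $O(\delta)$, where $\delta=\min(1,\varepsilon Z_N)$. As $Z_N\ge1$ and $\varepsilon\le\delta\le1$, it follows that $R_N=O(\delta Z_N)$, which is (2.5). $\square$

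REMARK 2.1. Identity (2.8) is the usual formula for a difference of ratios, also used in [6]. It has no random denominator, which is why $L_t1$ need not be bounded away from zero.

## 3. The moderate deviation principle.

3.1. *Statement.*

THEOREM 3.1 (Douc, Guillin and Najim). *Suppose that Assumption* A-0 *holds, that $b_N\to\infty$ and that $b_N/\sqrt N\to0$. For bounded functions $\psi_0,\dots,\psi_T$, put*

$$\mathbf M_N=\bigl(M_N^t(\psi_t)\bigr)_{0\le t\le T},\qquad\mathbf V_T=\bigl(V_{s,t}(\psi_s,\psi_t)\bigr)_{0\le s,t\le T},$$

$$\mathbf I_T(\mathbf x)=\sup_{\boldsymbol\lambda\in\mathbb R^{T+1}}\Bigl\{\langle\mathbf x,\boldsymbol\lambda\rangle-\tfrac12\langle\boldsymbol\lambda,\mathbf V_T\boldsymbol\lambda\rangle\Bigr\}.$$

*Then $\mathbf I_T$ is a good rate function and, for every Borel set $\Gamma\subset\mathbb R^{T+1}$,*

$$-\inf_{\operatorname{int}\Gamma}\mathbf I_T\le\liminf_{N\to\infty}\frac{\log\mathbb P(\mathbf M_N\in\Gamma)}{b_N^2}\le\limsup_{N\to\infty}\frac{\log\mathbb P(\mathbf M_N\in\Gamma)}{b_N^2}\le-\inf_{\bar\Gamma}\mathbf I_T.$$

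REMARK 3.1 (The covariance recursion). Put

$$W_T(\phi_0,\dots,\phi_T)=\sum_{s,t=0}^TV_{s,t}(\phi_s,\phi_t).$$

Then $W_0=\sigma_0^2$. For $T\ge1$ and $h=K_T(\phi_T-m_T(\phi_T))$, definitions (2.1) and (2.2) show that the terms with $s=T$ or $t=T$ add up to

$$\sigma_T^2(\phi_T)+V_{T-1,T-1}(h,h)+2\sum_{s<T}V_{s,T-1}(\phi_s,h).$$

By bilinearity,

$$W_T(\phi_0,\dots,\phi_T)=\sigma_T^2(\phi_T)+W_{T-1}(\phi_0,\dots,\phi_{T-2},\phi_{T-1}+h).\tag{3.1}$$

This is identity (3.2) of [6].

3.2. *Proof of Theorem* 3.1. We use the following case of the Gärtner–Ellis theorem ([5], Theorem 2.3.6). Let $\boldsymbol\xi_N$ be random vectors in $\mathbb R^k$ such that $\Lambda_N(\langle\boldsymbol\lambda,\boldsymbol\xi_N\rangle)\to\Lambda(\boldsymbol\lambda)$ for every $\boldsymbol\lambda$, with $\Lambda$ finite and differentiable on $\mathbb R^k$. Then $(\boldsymbol\xi_N)$ satisfies the large deviation principle at speed $b_N^2$, and the Legendre transform of $\Lambda$ is its good rate function.

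It therefore suffices to show that, for every $T\ge0$ and all bounded $\phi_0,\dots,\phi_T$,

$$\Lambda_N\Bigl(\sum_{t=0}^TM_N^t(\phi_t)\Bigr)\longrightarrow\tfrac12W_T(\phi_0,\dots,\phi_T).\tag{3.2}$$

Indeed, the choice $\phi_t=\lambda_t\psi_t$ gives $\Lambda_N(\langle\boldsymbol\lambda,\mathbf M_N\rangle)\to\frac12\langle\boldsymbol\lambda,\mathbf V_T\boldsymbol\lambda\rangle$.

We prove (3.2) by induction on $T$. Neither side changes when a constant is added to $\phi_T$, so we assume $m_T(\phi_T)=0$. The case $T=0$ is in Lemma 2.1. Let $T\ge1$, take $R_N$, $Z_N$ and $C$ from that lemma with $\phi=\phi_T$, and put

$$S_N=\sum_{t<T}M_N^t(\phi_t)+M_N^{T-1}(K_T\phi_T).$$

Conditioning on $\mathcal F_N^{T-1}$ and using (2.4), we see that the left side of (3.2) equals

$$\tfrac12\sigma_T^2(\phi_T)+\Lambda_N(S_N+R_N).$$

By the induction hypothesis,

$$\Lambda_N(S_N)\longrightarrow\ell:=\tfrac12W_{T-1}(\phi_0,\dots,\phi_{T-2},\phi_{T-1}+K_T\phi_T).$$

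In view of (3.1), it remains to show that $\Lambda_N(S_N+R_N)\to\ell$.

The variable $S_N+(C+1)Z_N$ is the maximum of the seven variables

$$S_N+C+1\qquad\text{and}\qquad S_N\pm(C+1)M_N^{T-1}(K_Tf),\quad f\in\{1,\phi_T,\phi_T^2\}.$$

The last six differ from $S_N$ only in the bounded test function used at time $T-1$. So, by the induction hypothesis again, $\Lambda_N$ has a finite limit for each of the seven. By (2.3), the variable

$$U_N=S_N+(C+1)Z_N-\varepsilon^{-1/3}$$

then satisfies $\Lambda_N(U_N)\to-\infty$.

Now apply the two bounds in (2.5).

- If $Z_N\le\varepsilon^{-1/3}$, then $|R_N|\le C\varepsilon Z_N^2\le C\varepsilon^{1/3}$.
- If $Z_N>\varepsilon^{-1/3}$, then $S_N+|R_N|\le S_N+CZ_N\le U_N$.

In either case,

$$S_N+R_N\le\max\{S_N+C\varepsilon^{1/3},\,U_N\},\qquad S_N\le\max\{S_N+R_N+C\varepsilon^{1/3},\,U_N\}.$$

Hence, by (2.3),

$$\begin{aligned}\Lambda_N(S_N+R_N)&\le\max\{\Lambda_N(S_N),\,\Lambda_N(U_N)\}+o(1),\\ \Lambda_N(S_N)&\le\max\{\Lambda_N(S_N+R_N),\,\Lambda_N(U_N)\}+o(1).\end{aligned}$$

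Since $\Lambda_N(S_N)\to\ell\in\mathbb R$ and $\Lambda_N(U_N)\to-\infty$, the first line gives $\limsup\Lambda_N(S_N+R_N)\le\ell$ and the second gives $\liminf\Lambda_N(S_N+R_N)\ge\ell$. This proves (3.2) and the theorem. $\square$

## 4. An extension to unbounded functions.

This section is not needed for Theorem 3.1. Let $\mathcal G_0$ be the set of functions $\psi$ with $m_0(e^{\beta|\psi|})<\infty$ for some $\beta>0$. For $t\ge1$, let $\mathcal G_t$ be the set of functions $\psi$ such that, for some $\beta>0$ and $B<\infty$,

$$L_t(e^{\beta|\psi|})\le B\,L_t1\quad\text{on }\mathbb R^d.\tag{4.1}$$

Each $\mathcal G_t$ contains the bounded functions, and is a vector space by convexity of the exponential.

THEOREM 4.1. *The conclusion of Theorem* 3.1 *still holds if boundedness is replaced by $\psi_t\in\mathcal G_t$ for $0\le t\le T$.*

PROOF. Let $\phi\in\mathcal G_T$. There are $\beta$ and $B$ such that $\pi(e^{\beta|\phi|})\le B$ for both $\pi=m_T$ and $\pi=m_{N,T}$. For $T=0$ this is the definition, and for $T\ge1$ it follows by inserting (4.1) into (1.1) and (1.2). Thus $\pi(|\phi|)$ and $\pi(\phi^2)$ are $O(1)$. Moreover, (2.6) holds, because for $\varepsilon\le\beta/2$,

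$$\bigl|e^{\varepsilon\phi}-1-\varepsilon\phi-\tfrac12\varepsilon^2\phi^2\bigr|\le\tfrac16\varepsilon^3|\phi|^3e^{\beta|\phi|/2}\le(2\varepsilon/\beta)^3e^{\beta|\phi|}.$$

For $T\ge1$, the functions $K_T|\phi|$ and $K_T(\phi^2)$ are bounded, by (4.1) and Assumption A-0. The covariances (2.1) and (2.2) are therefore finite, and the proof of Lemma 2.1 applies unchanged. So does the induction of Section 3.2, with $\phi_t\in\mathcal G_t$, since it only ever adds bounded functions to $\phi_{T-1}$. $\square$

REMARK 4.1. Assumption A-1 of [6] requires $C_a^{-1}h_t^-(u)\le a_t(x,u)\le C_ah_t^+(u)$, with $\int h_t^-g_t\,d\mu>0$ and $\int h_t^+g_t\,d\mu<\infty$. In that case (4.1) holds whenever $\int e^{\beta|\psi|}h_t^+g_t\,d\mu<\infty$. So Theorem 4.1 contains part 1 of Theorem 4.1 in [6], jointly in time. The other two extensions in [6], to subexponential test functions and to a functional MDP, are not considered here.
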